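\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{A.\arabic{quoted}}
\newenvironment{prf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A coupled pair of generalized Lyapunov inequalities and the
complexity of output feedback for stochastic linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of linear dynamic output feedback for
linear systems with multiplicative noise. Mean-square stabilizability
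is complete for the existential theory of the reals, even with one
input, one output, one Wiener process and no restriction on the
controller order. The optimal stochastic $H^\infty$-level, the optimal
LQG cost and the largest tolerable noise intensity are NP-hard to
approximate within almost exponential factors. The achievable
covariances need not have a description by linear matrix inequalities
of any size.
\end{abstract}

\section*{Introduction}

Much of linear control theory rests on pairs of matrix inequalities,
one belonging to the input and one to the output. For deterministic
systems such pairs govern balanced truncation, stabilization by dynamic
output feedback, and LQG and $H^\infty$-control, and they can be solved
efficiently \cite{DGKF,GahiApka,SGC}. A large part of this theory has
been recovered for systems of It\^o type. This includes state feedback
\cite{Willems,ElGhaoui,Damm} and the bounded real lemma \cite{HP}.
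Benner, Damm and Rodriguez Cruz \cite{BDR} showed which pair of
generalized Lyapunov inequalities yields stable reduced models with an
$H^\infty$-type error bound.

The missing part is the step that model reduction is meant to prepare,
the design of an output feedback controller. The LQG problem leads to
coupled Riccati equations \cite{BernHyla,DeKoning}, which are treated
by iteration \cite{Gravell}. For the $H^\infty$-problem, Hinrichsen and
Pritchard \cite{HP} found necessary and sufficient conditions in the
form of coupled nonlinear matrix inequalities. A similar nonconvexity
occurs in control over fading channels \cite{Elia}, where special
classes of plants have been treated \cite{Qi}. To our knowledge it has
remained open whether these conditions can be replaced by tractable
ones. We show that they cannot, unless $\mathrm{P}=\mathrm{NP}$.

We start with the deterministic situation. The system $\dot x=Ax+Bu$,
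$y=Cx$ with $x(t)\in\R^n$ can be stabilized by a controller
\begin{equation}\label{eq:K}
\dot\xi=A_K\xi+B_Ky\;,\quad u=C_K\xi+D_Ky
\end{equation}
if and only if there are $Q,P>0$ and a number $\tau>0$ with
\begin{equation}\label{eq:det}
A^TQ+QA<\tau C^TC\;,\quad A^TP^{-1}+P^{-1}A<\tau P^{-1}BB^TP^{-1}\;.
\end{equation}
After multiplying the second inequality by $P$ from both sides, these
are two linear matrix inequalities (LMIs).

Now let $w$ be a standard scalar Wiener process, and consider
\begin{equation}\label{eq:sys}
dx=Ax\,dt+Nx\,dw+Bu\,dt\;,\quad y=Cx\;.
\end{equation}
We call \eqref{eq:sys} \emph{stabilizable}, if a controller
\eqref{eq:K} of some order makes the closed loop asymptotically
mean-square stable. The noise has to be accounted for in both
inequalities of a pair. On the output side one adds $N^TQN$. On the
input side, the type~I Gramians of \cite{BDR} add $NPN^T$ to the
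inequality for $P$, and the type~II Gramians add $N^TP^{-1}N$ to the
inequality for $P^{-1}$. Both choices give LMIs. Output feedback
requires a third choice, which we call the \emph{coupled pair}:
\begin{subequations}\label{eq:pair}
\begin{align}
A^TQ+QA+N^TQN&<\tau C^TC\;,\label{eq:pairQ}\\
A^TP^{-1}+P^{-1}A+N^TQN&<\tau P^{-1}BB^TP^{-1}\;,\quad Q>P^{-1}>0\;.
\label{eq:pairP}
\end{align}
\end{subequations}

Our main result, Theorem \ref{thm:main}, says that solvability of
\eqref{eq:pair}, and thus stabilizability, is $\ER$-complete. That is,
it is polynomial-time equivalent to the solvability of arbitrary
systems of polynomial equations over $\R$. Theorem \ref{thm:nolmi}
excludes an LMI description of the achievable covariances without any
complexity assumption. By Theorem \ref{thm:gap}, even very rough
approximations of the optimal performance are NP-hard to obtain. In all
three results, $u$ and $y$ are scalar.

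The closest earlier results concern \emph{static} output feedback of
deterministic systems. That problem has recently been shown to be
NP-hard \cite{Lofberg,Ahmadi,Barkai} and $\ER$-complete \cite{Liu}. Its
difficulty disappears if the controller may have full order, or if the
numbers of inputs and outputs are fixed \cite{Liu}. Neither helps in
our setting. General bilinear matrix inequalities are NP-hard
\cite{Toker}, but this says nothing about the particular system
\eqref{eq:pair}. Obstructions to LMI formulations of other control
problems are studied in \cite{Obstr}. Ideas taken from elsewhere are
credited where they are used, and quoted theorems are collected in the
appendix.

\section{The coupled pair}

The following criterion is a stabilization version of the conditions in
\cite{HP}. We include a short proof.

\begin{theorem}\label{thm:pair}
System \eqref{eq:sys} is stabilizable if and only if \eqref{eq:pair}
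has a solution $(Q,P,\tau)$. In this case there is a stabilizing
controller of order $n$ with $D_K=0$.
\end{theorem}

\begin{prf}
The closed loop has the coefficients
\[
A_c=\begin{bmatrix}A+BD_KC&BC_K\\B_KC&A_K\end{bmatrix},\quad
N_c=\begin{bmatrix}N&0\\0&0\end{bmatrix}.
\]
If it is stable, then Theorem \ref{q:stab} provides
$X=\left[\begin{smallmatrix}Q&X_{12}\\X_{12}^T&X_{22}\end{smallmatrix}\right]>0$
with $A_c^TX+XA_c+\diag(N^TQN,0)<0$. We evaluate this form on two
subspaces. The vectors $(x,0)$ with $Cx=0$ show that the left side of
\eqref{eq:pairQ} is negative definite on the kernel of $C$. Next let
$P^{-1}=Q-X_{12}X_{22}^{-1}X_{12}^T$. Then $X$ maps
$(x,-X_{22}^{-1}X_{12}^Tx)$ to $(P^{-1}x,0)$. These vectors show that
the left side of \eqref{eq:pairP} is negative definite on the kernel of
$B^TP^{-1}$. By Finsler's lemma both inequalities hold for large
$\tau$. Replacing $Q$ by $Q+\varepsilon I$ makes $Q\ge P^{-1}$ strict.

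Conversely, assume \eqref{eq:pair}. Put $Y=Q-P^{-1}$ and
\[
B_K=\tfrac\tau2Y^{-1}C^T\;,\quad C_K=-\tfrac\tau2B^TP^{-1}\;,\quad D_K=0\;.
\]
With $e=x-\xi$, the It\^o drift of $x^TP^{-1}x+e^TYe$ is
\[
2x^TP^{-1}(Ax+BC_K\xi)+2e^TY\big((A-B_KC)x+(BC_K-A_K)\xi\big)+x^TN^TQNx\;.
\]
Substitute $x=\xi+e$. The part quadratic in $e$ is negative definite by
\eqref{eq:pairQ}, and the part quadratic in $\xi$ by \eqref{eq:pairP}.
The mixed part is $2e^T(W-YA_K)\xi$, where $W$ does not depend on
$A_K$. It vanishes for $A_K=Y^{-1}W$, and then the closed loop is
stable by Theorem \ref{q:stab}.
\end{prf}

\begin{remark}\label{rem:shared}
A reduced model is driven by the same Wiener process as the plant,
whereas the controller \eqref{eq:K} has no access to $w$. If we allow a
term $N\xi\,dw$ in the controller, then $x^TN^TQNx$ in the drift above
becomes $x^TN^TP^{-1}Nx+e^TN^TYNe$. The construction then works with
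$N^TP^{-1}N$ in place of $N^TQN$ in \eqref{eq:pairP}. As for type~II
Gramians, Schur complements turn the resulting conditions into LMIs.
\end{remark}

\section{Plants with a prescribed noise loop}

Let $\mathcal R$ be the space of strictly proper real rational
functions with all poles in the open left half plane. The impulse
response of $f\in\mathcal R$ is denoted by $f[t]$. We use the inner
product $\langle f,g\rangle=\int_0^\infty f[t]g[t]\,dt$, so that
$\|f\|$ is the $H^2$-norm. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:eval}
\|f\|^2\ge 2\,\Re s\;|f(s)|^2\quad\text{for }\Re s>0\;.
\end{equation}
The Takenaka--Malmquist functions
\[
\ell_j(s)=\frac{2j}{s+2j^2}\prod_{i=1}^{j-1}\frac{s-2i^2}{s+2i^2}\;,\quad j=1,2,\ldots
\]
are orthonormal in $\mathcal R$. For a matrix $T$ with entries in
$\mathcal R$, define on symmetric matrices the loop gain operator
(cf.\ \cite{Filo})
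\[
\Phi_T(V)=\int_0^\infty T[t]\,V\,T[t]^T\,dt\;.
\]
It is positive, i.e.\ it preserves semidefiniteness. The spectral
radius of a positive operator $\Phi$ is
$\rho(\Phi)=\lim_k\|\Phi^k(I)\|^{1/k}$.

For an adapted square integrable process $\eta$, put
\[
Z(\eta)=\mathcal E\int_0^\infty\eta\eta^T\,dt\;,\quad
(T\star\eta)(t)=\int_0^tT[t-t']\,\eta(t')\,dw(t')\;,
\]
where $\mathcal E$ is the expectation, and let $\|\eta\|^2=\tr Z(\eta)$.
The process $T\star\eta$ has mean zero, and the It\^o isometry gives
\begin{equation}\label{eq:ito}
Z(T\star\eta)=\Phi_T(Z(\eta))\;.
\end{equation}

Let $S,R\in\mathcal R^{d\times d}$, $b,c\in\mathcal R^d$ and
$a\in\R^d$. Choose realizations $(A_i,B_i,C_i)$, $i=1,\ldots,4$, of
$S$, $R$, $b$, $c^T$ with Hurwitz matrices $A_i$. All our plants have
the form
\begin{equation}\label{eq:plant}
\begin{aligned}
dx_0&=(-2x_0+2v_1)\,dt\;,&\eta_1&=ax_0+C_1x_1\;,\\
dx_1&=A_1x_1\,dt+B_1\eta_2\,dw\;,&\eta_2&=C_2x_2+C_3x_3\;,\\
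dx_2&=A_2x_2\,dt+B_2\eta_1\,dw\;,\qquad&y&=C_4x_4+v_2\;,\\
dx_3&=(A_3x_3+B_3u)\,dt\;,\\
dx_4&=A_4x_4\,dt+B_4\eta_1\,dw\;.
\end{aligned}
\end{equation}
The scalar disturbances $v_1,v_2$ are set to zero in questions of
stability. Then \eqref{eq:plant} is a system \eqref{eq:sys} with scalar
$u$ and $y$, and $A=\diag(-2,A_1,\ldots,A_4)$. For a controller with
transfer function $K$ we write
\[
R_K=R+K\,bc^T\;.
\]

\begin{lemma}\label{lem:loop}
Let the matrix $N$ of \eqref{eq:plant} be replaced by $\alpha N$, where
$\alpha\ge0$. A controller \eqref{eq:K} is stabilizing if and only if
$A_K$ is Hurwitz and $\alpha^4\rho(\Phi_S\Phi_{R_K})<1$.
\end{lemma}

\begin{prf}
In the ordering $(x_0,x_1,x_2,x_4,\xi,x_3)$ the matrix $A_c$ is block
triangular. Hence it is Hurwitz if and only if $A_K$ is, which we now
assume. We have $N_c=\alpha EF$, where $F$ maps the state to
$(\eta_1,\eta_2)$, and
\[
T(s):=F(sI-A_c)^{-1}E=\begin{bmatrix}0&S(s)\\R_K(s)&0\end{bmatrix}.
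\]
The operator in Theorem \ref{q:stab}(iii) is $\alpha^2$ times the
composition of $X\mapsto FXF^T$ and
$V\mapsto\int_0^\infty e^{A_ct}EVE^Te^{A_c^Tt}dt$. In the opposite
order, these two maps compose to $\Phi_T$. So stability means
$\alpha^2\rho(\Phi_T)<1$. Finally
\[
\Phi_T^{2k}(I)=\diag\big((\Phi_S\Phi_{R_K})^k(I),\,(\Phi_{R_K}\Phi_S)^k(I)\big)\;,
\]
which gives $\rho(\Phi_T)^2=\rho(\Phi_S\Phi_{R_K})$.
\end{prf}

For a stable closed loop with $\alpha=1$ and zero initial state,
variation of constants gives $x_0=\ell_1v_1$ and
\begin{equation}\label{eq:signals}
\eta_1=ax_0+S\star\eta_2\;,\quad
\eta_2=R_K\star\eta_1+(Kb)v_2\;,\quad
u=(Kc^T)\star\eta_1+Kv_2\;.
\end{equation}
Here a transfer function applied to a signal denotes ordinary
convolution. Write $Z_i=Z(\eta_i)$. If $v_2=0$ and $v_1$ is
deterministic or a unit impulse, then $x_0$ is deterministic, and
\eqref{eq:ito} yields
\begin{equation}\label{eq:energy}
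Z_1=\|x_0\|^2aa^T+\Phi_S(Z_2)\;,\quad Z_2=\Phi_{R_K}(Z_1)\;.
\end{equation}
Note that both the $H^2$-norm and the $H^\infty$-norm of $\ell_1$ equal
one.

\section{Stabilizability}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
It is $\ER$-complete to decide whether a system \eqref{eq:sys} with
rational coefficients is stabilizable. This remains true if $u$ and $y$
are scalar and $A$ is diagonal and negative definite.
\end{theorem}

The stochastic $H^\infty$-problem asks for a stabilizing controller
with a prescribed closed-loop gain. With a zero performance output it
is the stabilization problem. This has the following consequence.

\begin{cor}
Unless $\mathrm{P}=\mathrm{NP}$, neither the coupled pair
\eqref{eq:pair} nor the stochastic $H^\infty$-problem with output
feedback can be tested for solvability in polynomial time. Unless
$\mathrm{NP}=\ER$, these problems do not belong to $\mathrm{NP}$.
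\end{cor}

\subsection{Encoding a polynomial inequality}

Fix $\nu\ge2$. To a proper stable transfer function $K$ we assign
$r=r(K)\ge0$ and $q=q(K)\in\R^\nu$ by
\[
r=\|\ell_1^2K\|^2\;,\quad q_j=\langle\ell_1^2K,\ell_j\rangle\;.
\]
For a polynomial $p$ in $\nu$ variables consider the condition
\begin{equation}\label{eq:cond}
r<1\quad\text{and}\quad\frac r{1-r}<p(q)
\end{equation}
and, with the Euclidean norm $|\cdot|$, the set
\[
\Omega_p=\Big\{q\in\R^\nu\;\Big|\;|q|<1,\ \frac{|q|^2}{1-|q|^2}<p(q)\Big\}\;.
\]

\begin{lemma}\label{lem:dense}
Some proper stable $K$ satisfies \eqref{eq:cond} if and only if
$\Omega_p\neq\emptyset$.
\end{lemma}

\begin{prf}
By Bessel's inequality $|q(K)|^2\le r(K)$, so that \eqref{eq:cond}
implies $q(K)\in\Omega_p$. Conversely let $q\in\Omega_p$ and
$f=\sum_jq_j\ell_j$. For $\varepsilon>0$ the function
$K_\varepsilon=f/\big((1+\varepsilon s)\ell_1^2\big)$ is proper and
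stable. By dominated convergence on the imaginary axis,
$\ell_1^2K_\varepsilon\to f$ in norm as $\varepsilon\to0$. Thus
$q(K_\varepsilon)\to q$ and $r(K_\varepsilon)\to|q|^2$, and
\eqref{eq:cond} holds for small $\varepsilon$.
\end{prf}

We now realize \eqref{eq:cond} as an exact stability condition. One
component of the signal passes through the controller again and again,
and each passage multiplies its energy by $r$. The other components run
through a fixed reference system. The correlations between the two are
the monomials in $q$, and a linear combination of all components
restarts the loop. The underlying computation is that of the
reproducing kernel of the symmetric Fock space, cf.\ \cite{Arveson}.

\begin{theorem}\label{thm:encode}
Fix $D\ge2$. Given a polynomial $p$ of degree at most $D$ with rational
coefficients, one can compute in polynomial time a rational system
\eqref{eq:sys} with scalar $u,y$ and diagonal $A<0$, which has the
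following property. A controller \eqref{eq:K} is stabilizing if and
only if $A_K$ is Hurwitz and \eqref{eq:cond} holds. In particular the
system is stabilizable if and only if $\Omega_p\ne\emptyset$.
\end{theorem}

\begin{prf}
Let the unit vectors of $\R^d$ be $e_*$ and $e_\beta$, where $\beta$
runs through the words of length $|\beta|\le D$ over
$\{1,\ldots,\nu\}$, including the empty word $\emptyset$. For
$\beta=j_1\ldots j_k$ write $q^\beta=q_{j_1}\cdots q_{j_k}$. We choose
\begin{equation}\label{eq:fock}
R=\sum_{|\beta|<D}\sum_{j=1}^\nu\ell_j\,e_{\beta j}e_\beta^T\;,\quad
b=c=\ell_1e_*\;,\quad a=e_*+e_\emptyset\;.
\end{equation}
Let $K$ be stable and $\Phi=\Phi_{R_K}$. Since
$R_K=R+\ell_1^2K\,e_*e_*^T$, orthonormality gives
\[
\Phi(e_*e_*^T)=r\,e_*e_*^T\;,\quad
\Phi(e_\beta e_\beta^T)=\sum_je_{\beta j}e_{\beta j}^T\;,\quad
\Phi(e_*e_\beta^T+e_\beta e_*^T)=\sum_jq_j(e_*e_{\beta j}^T+e_{\beta j}e_*^T)\;,
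\]
where the sums are empty for $|\beta|=D$. Hence
$\Phi^k(I)=r^ke_*e_*^T$ for $k>D$, and $\rho(\Phi)=r$. For $r<1$ we get
\begin{equation}\label{eq:Theta}
\Theta_K:=\sum_{k\ge1}\Phi^k(aa^T)=\frac r{1-r}\,e_*e_*^T
+\sum_{\beta\ne\emptyset}\Big(q^\beta(e_*e_\beta^T+e_\beta e_*^T)+e_\beta e_\beta^T\Big)\;.
\end{equation}

Write $p(q)=p(0)+2\sum_{\beta\ne\emptyset}g_\beta q^\beta$ with
rational $g_\beta$, and set
\[
g=\sum_{\beta\neq\emptyset}g_\beta e_\beta\;,\quad h=e_*-g\;,\quad
\kappa=p(0)+|g|^2\;.
\]
We may assume $\kappa>0$, because adding a large number to $g_{12}$ and
subtracting it from $g_{21}$ leaves $p$ unchanged. From
\eqref{eq:Theta} we obtain
\begin{equation}\label{eq:test}
h^T\Theta_Kh=\frac r{1-r}-p(q)+\kappa\;.
\end{equation}
If $\kappa=\kappa_1/\kappa_2$ with positive integers, then
$\kappa^{-1}=\kappa_1\kappa_2/\kappa_1^2$. Each power of two is a
square or a sum of two equal squares. So the binary expansion of
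$\kappa_1\kappa_2$ gives $\kappa^{-1}=\sum_{i\ge1}t_i^2$ with
polynomially many rational $t_i$. We complete the plant
\eqref{eq:plant} by
\[
S=\ell_1I+\Big(\sum_{i\geq1}t_i\ell_{i+1}\Big)ah^T\;.
\]
Then $\Psi=\Phi_S\Phi$ is given by
\[
\Psi(V)=\Phi(V)+\kappa^{-1}\big(h^T\Phi(V)h\big)\,aa^T\;.
\]

By Lemma \ref{lem:loop}, we have to show that $\rho(\Psi)<1$ is
equivalent to \eqref{eq:cond}. As $\Psi-\Phi$ is positive,
$\rho(\Psi)\ge r$. So let $r<1$, and put $V=aa^T+\Theta_K$ and
$\theta=\kappa^{-1}h^T\Theta_Kh$. Since $\Phi(V)=\Theta_K$, we have
\[
\Psi(V)=V+(\theta-1)aa^T\;.
\]
If $\theta\ge1$, then $\Psi^k(V)\ge V$ for all $k$, and
$\rho(\Psi)\ge1$. If $\theta<1$, let $U=\sum_{k\ge0}\Phi^k(I)$. Then
$\Psi(U)=U-I+\mu aa^T$ with some $\mu\ge0$. The matrix
$U'=U+\frac\mu{1-\theta}V>0$ satisfies $\Psi(U')=U'-I$, whence
$\rho(\Psi)<1$. By \eqref{eq:test}, $\theta<1$ is the second inequality
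in \eqref{eq:cond}.

Finally, $d=O(\nu^D)$, and the entries of $S,R,b,c$ have only simple
poles at the points $-2j^2$. Their residues are rational and computable
in polynomial time. Partial fractions thus give realizations with
diagonal $A_i<0$. The last assertion follows from Lemma
\ref{lem:dense}.
\end{prf}

\begin{ex}
The assumption $\nu\ge2$ was used only to achieve $\kappa>0$. Let
$\nu=1$, $D=2$ and $p(q)=6q^2-2$. Then $d=4$, $h=e_*-3e_{11}$,
$\kappa=7$, and we can take
$S=\ell_1I+\frac17(2\ell_2+\ell_3+\ell_4+\ell_5)\,ah^T$. Here
$q(K)=K(2)/2$ and $\Omega_p=\{q\mid\frac12<q^2<\frac23\}$. So
stabilizing controllers exist, and all of them satisfy
$2<K(2)^2<\frac83$. With $K$ also $-K$ is stabilizing. Hence the
stabilizing transfer functions form a disconnected set. Without noise,
they are parametrized by the vector space of Youla parameters.
\end{ex}

\subsection{Completeness}

Since $\frac r{1-r}-(4r-1)=\frac{(2r-1)^2}{1-r}$, the choice
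$p(q)=4|q|^2-1+\pi(q)$ with a polynomial $\pi$ leads to
\begin{equation}\label{eq:Omega}
\Omega_p=\Big\{q\;\Big|\;|q|<1,\ \frac{(2|q|^2-1)^2}{1-|q|^2}<\pi(q)\Big\}\;.
\end{equation}
It remains to express equations by one strict inequality. We use the
repeated squaring device of Schaefer and \v Stefankovi\v c \cite{SS}.

\medskip
\begin{prf}[Proof of Theorem \ref{thm:main}]
In the unknowns $Q$, $P^{-1}$ and $\tau$, the matrices in
\eqref{eq:pair} have polynomial entries. Definiteness can be expressed
by Cholesky factors with positive diagonal. So the problem belongs to
$\ER$ by Theorem \ref{thm:pair}.

For hardness, take an instance of the problem in Theorem \ref{q:etr}
with $n_0$ variables. Express $x_i\in[\frac12,2]$ by
$(2x_i-1)(2-x_i)=x_{n_0+i}^2$. Every solution then has squared norm at
most $8n_0$. With one more variable, we may thus add the equation
$|x|^2=9n_0^2$. Replace $x$ by $6n_0x$ and sum the squares of all
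equations. The result is an integer polynomial $F\ge0$ of degree at
most four. All its zeros lie on the sphere $|x|=\frac12$, and it has a
zero if and only if the instance is solvable. By Theorem \ref{q:jpt},
we can compute a polynomially bounded integer $L\ge1$ such that
\begin{equation}\label{eq:sep}
\min_{|x|\le1}F(x)<2^{-2^L}\quad\Longrightarrow\quad F\text{ has a zero.}
\end{equation}
Let $q=(x,y_1,\ldots,y_L,t)$ with a scalar $t$, let $y_0=\frac14$, and
define
\[
\pi(q)=\frac{y_L^2}{64}-F(x)-\sum_{i=1}^L(y_i-y_{i-1}^2)^2\;.
\]
By Theorem \ref{thm:encode} with $D=4$, it suffices to show that the
set \eqref{eq:Omega} is nonempty if and only if $F$ has a zero.

If $F(x)=0$, put $y_i=y_{i-1}^2$. Then
$|x|^2+\sum_{i\ge1}y_i^2<\frac12$, and we can choose $t$ with
$|q|^2=\frac12$. As $\pi(q)=y_L^2/64>0$, we have $q\in\Omega_p$.

Conversely let $q\in\Omega_p$ and $\delta=|y_L|/8<\frac18$. From
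$\pi(q)>0$ we get $F(x)<\delta^2$ and $|y_i-y_{i-1}^2|<\delta$. The
numbers $\varepsilon_i=\frac12\,2^{-2^i}$ satisfy $\varepsilon_0=y_0$
and $\varepsilon_i=2\varepsilon_{i-1}^2$. By induction
$|y_i|\le\varepsilon_i+2\delta$, because
\[
|y_i|\le(\varepsilon_{i-1}+2\delta)^2+\delta
\le2\varepsilon_{i-1}^2+8\delta^2+\delta\le\varepsilon_i+2\delta\;.
\]
For $i=L$ this gives $6\delta\le\varepsilon_L$. Hence
$F(x)<2^{-2^L}$, and $F$ has a zero by \eqref{eq:sep}.
\end{prf}

\subsection{Achievable covariances}

A set is a \emph{spectrahedral shadow}, if it is a linear image of the
solution set of an LMI. For a given disturbance input and a given
output, let $\Gamma_K$ be the matrix $Z(\cdot)$ of the closed-loop
impulse response. The quadratic costs of a controller are the numbers
$\tr(W\Gamma_K)$ with $W\ge0$. For $N=0$, the matrices that strictly
dominate some $\Gamma_K$ are described by LMIs with auxiliary variables
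\cite{SGC}. With noise this fails, even after convexification.

\begin{theorem}\label{thm:nolmi}
There is a plant with scalar $u,y$ for which the closed convex hull
$\mathcal C$ of
$\{Z\mid Z\ge\Gamma_K\text{ for some stabilizing }K\}$ is not a
spectrahedral shadow.
\end{theorem}

\begin{prf}
Take \eqref{eq:fock} with $\nu=D=4$, and let $S=\ell_1I$, so that
$\Phi_S$ is the identity. The disturbance is $v_1$ and the output is
$\eta_2$. By Lemma \ref{lem:loop}, a controller is stabilizing if and
only if it is stable and $r<1$. By \eqref{eq:energy},
$\Gamma_K=\Theta_K$.

Suppose that $\mathcal C$ is a spectrahedral shadow. By Theorem
\ref{q:sch}, so is the dual cone
\[
\mathcal D=\{(W,t)\mid\tr(WZ)\ge t\text{ for all }Z\in\mathcal C\}\;.
\]
It consists of the pairs with $W\ge0$ and $\tr(W\Theta_K)\ge t$ for all
stabilizing $K$.

For a quartic form $f$ in four variables let $p=4|q|^2-1-f$. Choose the
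coefficients $g_\beta$ of $p$ as affine functions of $f$, with
$g_\emptyset=0$. For a symmetric matrix $H$ indexed by the words, put
\[
W=\begin{bmatrix}1&-(g_\beta)^T\\-(g_\beta)&H\end{bmatrix},\quad
t=\sum_{\beta\ne\emptyset}H_{\beta\beta}-1\;,
\]
where the first row and column belong to $e_*$. Then \eqref{eq:Theta}
gives $\tr(W\Theta_K)-t=\frac r{1-r}-p(q)$, and $W\ge0$ holds for
suitable $H$. By Lemma \ref{lem:dense}, there is an $H$ with
$(W,t)\in\mathcal D$ if and only if $\Omega_p=\emptyset$. By
\eqref{eq:Omega} and homogeneity of $f$, this means $f\ge0$ on $\R^4$.

Thus the cone of nonnegative quartic forms in four variables is a
projection of an affine preimage of $\mathcal D$. This contradicts
Theorem \ref{q:sch}.
\end{prf}

\section{Approximation of margins and optimal costs}

The stabilizable plants in the proof of Theorem \ref{thm:main} have
extremely small stability margins. One might hope that the problem
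becomes easy if some loss of performance is accepted. A different
construction rules this out.

The \emph{noise margin} $\alpha^*$ of \eqref{eq:sys} is the supremum of
all $\alpha\ge0$ for which the system with $\alpha N$ in place of $N$
is stabilizable. To measure performance, we use the standard plant
\begin{equation}\label{eq:std}
dx=(Ax+B_0v_1+Bu)\,dt+Nx\,dw\;,\quad y=Cx+v_2\;,\quad z=(C_0x,\,u)\;.
\end{equation}
The stochastic $H^\infty$-norm of a stable closed loop is the supremum
of $\|z\|$ over all adapted $v=(v_1,v_2)$ with $\|v\|\le1$, for zero
initial state. Its squared $H^2$-norm, the LQG cost, is the sum of
$\|z\|^2$ over the responses to unit impulses in $v_1$ and $v_2$. It is
infinite for $D_K\ne0$. By $\gamma_\infty$ and $\gamma_2$ we denote the
infima of the two norms over all stabilizing controllers \eqref{eq:K}.

\begin{theorem}\label{thm:gap}
Given a 3-SAT formula and an integer $M\ge2$, one can compute in
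polynomial time two plants with scalar $u,y$ and the following
properties.
\begin{itemize}
\item[(a)] The first has the form \eqref{eq:sys}. If the formula is
satisfiable then $\alpha^*\ge M$, and otherwise $\alpha^*\le2$.
\item[(b)] The second has the form \eqref{eq:std} and is asymptotically
mean-square stable without control. If the formula is satisfiable then
$\gamma_\infty,\gamma_2\le1/M$, and otherwise
$\gamma_\infty,\gamma_2\ge1/64$.
\end{itemize}
In both plants the eigenvalues of $A$ have real part at most $-1$, and
the order does not depend on $M$. All matrix entries are integers,
bounded by a polynomial in $M$ and the length of the formula.
\end{theorem}

\begin{cor}
Let $\varepsilon>0$. It is NP-hard to approximate any of $\alpha^*$,
$\gamma_\infty$, $\gamma_2$ within a factor $2^{l^{1-\varepsilon}}$,
where $l$ is the bit length of the plant. For every fixed $j$,
approximation within a factor $n^j$ is NP-hard even for integer entries
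of size polynomial in $n$.
\end{cor}

Indeed, the bit length of these plants is at most a fixed power of $n$
times $\log M$. For the first claim let $\log_2M$ be a sufficiently
high power of $n$. For the second let $M$ be such a power.

In the proof, the controller has to make one binary choice in each of
several frequency bands. The graph of these choices resembles the
polygraphs of \cite{Papa}. Separation of frequencies has also been used
for static feedback in \cite{Ahmadi,Liu}.

\medskip
\begin{prf}[Proof of Theorem \ref{thm:gap}]
We may assume that each clause has three distinct literals.

\emph{Step 1: A graph with paired edges.} Take a source $o$, one node
for each literal, one node for each clause, and a sink $o'$. These
nodes have the levels $0,1,2,3$, respectively, and their number is $d$.
For each variable $X$ introduce the pair of edges
$(o\to X,\ o\to\neg X)$. For each clause $J=X_1\vee X_2\vee X_3$, with
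literals $X_i$, introduce the two pairs
\[
(X_1\to J,\ X_2\to J)\quad\text{and}\quad(J\to o',\ X_3\to o')\;.
\]
Every edge increases the level. Let $k$ be the number of pairs. A
\emph{selection} chooses one edge from each pair. We claim that the
formula is satisfiable if and only if some selection contains no path
from $o$ to $o'$.

The choices for the variables correspond to truth assignments, where
the literal reached from $o$ is the false one. If all literals of a
clause $J$ are false, then $J$ and $o'$ are reached under all further
choices. Now let the assignment be satisfying. If $X_1$ or $X_2$ is
true, choose its edge to $J$, and choose $J\to o'$. Otherwise $X_3$ is
true, and we choose $X_3\to o'$. Then no chosen edge into $o'$ starts
at a reached node. This proves the claim.

We represent an edge $j\to i$ by the matrix $e_ie_j^T$, and the $m$-th
pair by $(E_m,E_m')$. The two edges share their tail or their head.
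Therefore $E_m-E_m'=b_mc_m^T$ with $b_m,c_m\in\{0,\pm1\}^d$.

\emph{Step 2: The transfer functions.} Put
\[
H=81k^2\;,\quad\vartheta=16\,dHM^4\;,\quad\Lambda=32k^3\vartheta^3\;,
\]
and for $m=1,\ldots,k$ let
\[
s_m=1+\iu m\Lambda\;,\quad
\chi_m(s)=\frac{4s}{(s+1)^2+m^2\Lambda^2}\;,\quad
\varphi_m=\chi_m\prod_{j\ne m}(1-\chi_j)\;.
\]
We have $\chi_m(s_m)=1$, and
$1-\chi_j=\frac{(s-1)^2+j^2\Lambda^2}{(s+1)^2+j^2\Lambda^2}$ has
modulus one on the imaginary axis. For $j\ne m$, it follows that
$\varphi_j(s_m)=0$ and
\[
|1-\chi_j(s_m)|^2=\frac{(m-j)^2\Lambda^2}{4+(m-j)^2\Lambda^2}\cdot
\frac{(m+j)^2\Lambda^2}{4+(m+j)^2\Lambda^2}\ge1-\frac8{(m-j)^2\Lambda^2}\;.
\]
Hence $|\varphi_m(s_m)|^2\ge1-27/\Lambda^2\ge\frac12$. Moreover
$\|\varphi_m\|=\|\chi_m\|=2$, and for real $\omega$
\[
|\varphi_m(\iu\omega)|=|\chi_m(\iu\omega)|\le
\min\Big\{2,\ \frac4{\big||\omega|-m\Lambda\big|}\Big\}\;.
\]
For $j\ne m$, the distance from $|\omega|$ to $j\Lambda$ or to
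$m\Lambda$ is at least $\Lambda/2$. Thus
\begin{equation}\label{eq:cross}
|\varphi_j(\iu\omega)\varphi_m(\iu\omega)|\le16/\Lambda\;.
\end{equation}
In \eqref{eq:plant} we choose $a=e_o$ and
\[
R=\sum_m\varphi_m^3E_m'\;,\quad b=\vartheta^4\sum_m\varphi_mb_m\;,\quad
c=\vartheta^4\sum_m\varphi_mc_m\;,\quad S=\Pi\diag(\ell_1,\ldots,\ell_d)\;.
\]
Here $\Pi e_o=0$, and $\Pi e_j=e_j$ for the literal and clause nodes.
For plant (a) we set $\Pi e_{o'}=e_o$. For plant (b) we set
$\Pi e_{o'}=0$ and $C_0x=e_{o'}^T\eta_2$.

These functions are sums of products of first and second order factors,
each with integer coefficients and feedthrough $0$ or $1$. Series and
parallel connections of the factors give realizations with the stated
eigenvalues and sizes.

For stable $K$ let $G_K$ be the nonnegative matrix with the entries
$\|(R_K)_{ij}\|^2$. If $V$ has the diagonal $\zeta\in\R^d$, then
$\Phi_S(V)=\diag(\Pi\zeta)$. The diagonal of $\Phi_{R_K}(\diag\zeta)$
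is $G_K\zeta$. Consequently
\begin{equation}\label{eq:rho}
\rho(\Phi_S\Phi_{R_K})=\rho(\Pi G_K)\;.
\end{equation}
The matrix $G_0$ is supported on the edges of the graph. So for plant
(b) the matrix $\Pi G_0$ is nilpotent, and this plant is stable without
control.

\emph{Step 3: Unsatisfiable formulas.} For any stable $K$ we have
\[
R_K(s_m)=\varphi_m(s_m)^3\big(\theta_mE_m+(1-\theta_m)E_m'\big)\;,\quad
\theta_m=\vartheta^8K(s_m)/\varphi_m(s_m)\;.
\]
One of $|\theta_m|$, $|1-\theta_m|$ is at least $\frac12$. By
\eqref{eq:eval}, each pair contains an edge on which the entry of $G_K$
is at least $2\cdot\frac18\cdot\frac14=\frac1{16}$. By Step 1, there is
a path from $o$ to $o'$ which consists of at most three such edges.

For plant (a), $\Pi$ closes this path to a cycle, so that
$\rho(\Pi G_K)\ge\frac1{16}$. Lemma \ref{lem:loop} gives
$\alpha^*\le2$.

For plant (b), let $K$ be stabilizing and let $\zeta$ be the diagonal
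of $Z_2$. For the inputs admitted in \eqref{eq:energy} we get
$\zeta=G_K(\|x_0\|^2e_o+\Pi\zeta)$. Following the path, we find
$\|z\|^2\ge\zeta_{o'}\ge16^{-3}\|x_0\|^2$. A unit impulse gives
$\|x_0\|=1$, and deterministic inputs of norm one come arbitrarily
close to this value. Hence $\gamma_\infty,\gamma_2\ge\frac1{64}$.

\emph{Step 4: Satisfiable formulas, stability.} Fix a selection without
a path from $o$ to $o'$. Let $\theta_m=1$ if it chooses $E_m$ from the
$m$-th pair, and $\theta_m=0$ otherwise. We use a minimal realization
of $K=\vartheta^{-8}\sum_m\theta_m\varphi_m$. Then
\[
R_K=\sum_m\varphi_m^3\big(\theta_mE_m+(1-\theta_m)E_m'\big)
+\sum_{i,j,m\text{ not all equal}}\theta_j\,\varphi_i\varphi_j\varphi_m\,b_ic_m^T\;.
\]
The first sum is supported on the selected edges, and its entries have
norm at most $8k$. By \eqref{eq:cross}, the entries of the second sum
have norm at most $32k^3/\Lambda=\vartheta^{-3}$. So the entries of
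$G_K$ are at most $H$ on the selected edges and at most
$\vartheta^{-6}$ elsewhere.

Define the height of a node as its level, increased by $4$ if the node
is $o$ or can be reached from $o$ along selected edges. All heights lie
between $1$ and $6$, and every selected edge increases the height. Let
$\psi_i$ be $\vartheta$ raised to the height of $i$. Then
$\psi_o=\vartheta^4$ and $\psi_{o'}=\vartheta^3$. Componentwise we
obtain
\begin{equation}\label{eq:psi}
\Pi\psi\le\psi\;,\quad
(G_K\psi)_i\le\frac{dH}\vartheta\psi_i+d\le\frac{2dH}\vartheta\psi_i=\frac{\psi_i}{8M^4}\;.
\end{equation}
Thus $\rho(\Pi G_K)\le1/(8M^4)$ for both plants. By Lemma
\ref{lem:loop} and \eqref{eq:rho}, $K$ is stabilizing for all
$\alpha\le M$. This proves (a).

\emph{Step 5: Satisfiable formulas, performance.} In plant (b), let $v$
be adapted with $\|v\|\le1$, or let it be a unit impulse in one
channel. Then $\|x_0\|\le1$. The function $K$ and the entries of $Kb$
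and $Kc$ have $H^2$- and $H^\infty$-norms at most
$4k^2\vartheta^{-4}\le\vartheta^{-3}$. We apply
$Z(\eta+\eta')\le2Z(\eta)+2Z(\eta')$ and \eqref{eq:ito} to
\eqref{eq:signals}. With $\zeta$ the diagonal of $Z_2$, this gives
\[
Z_1\le2\diag(e_o+\Pi\zeta)\;,\quad
\zeta\le4G_K(e_o+\Pi\zeta)+2\vartheta^{-6}\psi\;,\quad
\|u\|^2\le2d\vartheta^{-6}\tr Z_1+2\vartheta^{-6}\;.
\]
The number $\mu=\max_i\zeta_i/\psi_i$ is finite by stability. From
$e_o\le\vartheta^{-4}\psi$ and \eqref{eq:psi} we get
$\mu\le\frac12(\vartheta^{-4}+\mu)+2\vartheta^{-6}$, whence
$\mu\le2\vartheta^{-4}$. Therefore $\zeta_{o'}\le2/\vartheta$ and
$\tr Z_1\le6d\vartheta^2$, and then $\|u\|^2\le2/\vartheta$. So
$\|z\|^2\le4/\vartheta$ in each case, and both squared closed-loop
norms are at most $8/\vartheta\le M^{-2}$.
\end{prf}

\section{Conclusions}

The type~II theory of \cite{BDR} stays convex in the presence of noise,
and so does the design in Remark \ref{rem:shared}, where the controller
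shares the noise of the plant. For the usual controllers \eqref{eq:K},
a single Wiener process changes the picture as follows.

\begin{center}
\begin{tabular}{l||c|c}
&$N=0$&general $N$, already for scalar $u,y$\\\hline\hline
Criterion&\eqref{eq:det}&\eqref{eq:pair}\\\hline
Stabilizability&polynomial time&$\ER$-complete, Thm.\ \ref{thm:main}\\\hline
Optimal $H^\infty$-level&Riccati equations, LMIs \cite{DGKF,GahiApka}&NP-hard to approximate, Thm.\ \ref{thm:gap}\\\hline
Optimal LQG cost&Riccati equations \cite{DGKF}&NP-hard to approximate, Thm.\ \ref{thm:gap}\\\hline
Covariance bounds&LMIs \cite{SGC}&no LMI description, Thm.\ \ref{thm:nolmi}
\end{tabular}
\end{center}

Unless $\mathrm{P}=\mathrm{NP}$, every polynomial-time design method
for this problem must therefore fail, or be far from optimal, on some
plants. This makes a small plant order, and hence reduction with a
guaranteed error, more important than in the deterministic case.

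Our results concern linear time-invariant controllers and worst-case
plants. In the constructions, $N$ has large rank and $u$ acts on $y$
only through the noise loop. They do not exclude efficient methods for
special classes, such as well-conditioned discretizations of parabolic
equations.

\appendix

\section*{Mean-square stability}

\begin{quoted}[\cite{Schneider}, {\cite[Theorem 3.6.1]{Damm}}]\label{q:stab}
The following are equivalent.
\begin{itemize}
\item[(i)] All solutions of $dx=Ax\,dt+Nx\,dw$ satisfy
$\mathcal E|x(t)|^2\to0$ as $t\to\infty$.
\item[(ii)] There is an $X>0$ with $A^TX+XA+N^TXN<0$.
\item[(iii)] $A$ is Hurwitz, and
$X\mapsto\int_0^\infty e^{At}NXN^Te^{A^Tt}\,dt$ has spectral radius
less than one.
\end{itemize}
\end{quoted}

\section*{Results from real algebraic geometry}

The class $\ER$ consists of the decision problems with a
polynomial-time many-one reduction to the real solvability of systems
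of polynomial equations and inequalities with integer coefficients. It
contains $\mathrm{NP}$, see \cite{SS}. Numbers are encoded in binary.

\begin{quoted}[\cite{AAM}]\label{q:etr}
It is $\ER$-complete to decide whether a system of equations of the
forms $x_i=1$, $x_i+x_j=x_k$, $x_ix_j=1$ has a solution with all
variables in $[\frac12,2]$.
\end{quoted}

The next statement is the special case of \cite[Theorem 1]{JPT} for the
unit ball.

\begin{quoted}\label{q:jpt}
Let $F$ be an integer polynomial of degree at most four in $k\ge2$
variables, with coefficients of modulus at most $H$, where $H\ge2k+2$.
The minimum of $F$ on the closed unit ball is zero or has modulus at
least $(2^{4-k/2}H4^k)^{-k8^k}$.
\end{quoted}

\begin{quoted}[see \cite{Scheiderer}]\label{q:sch}
Affine images, affine preimages and dual cones of spectrahedral shadows
are spectrahedral shadows. The cone of nonnegative quartic forms in
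four variables is not a spectrahedral shadow.
\end{quoted}

\end{document}
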